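\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Mean field games with absorption:\\ two directions of noise suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
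We study mean field games in which the players are absorbed when they leave a bounded smooth domain of $\R^d$ and interact through the renormalized empirical measure of the survivors. The existing theory of this model requires non-degenerate noise. We show that two directions of noise suffice in every dimension. If the dispersion matrix has rank at least two and the domain is generic, then the mean field game has a solution. No hypoellipticity or controllability is assumed, and the whole population may be absorbed. If the initial law has a bounded density, one of the solutions is a limit of approximate Nash equilibria of the $N$-player games. If the controls act in the directions of the noise, all limit points of approximate Nash equilibria are weak solutions. The threshold is sharp: for a generic domain, solutions exist for all data if and only if the rank is at least two, or the rank is one and no line parallel to the noise touches the boundary from inside. Without noise, existence and approximation hold when early exit is profitable and the initial law has a bounded density, and neither hypothesis can be dropped.
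\end{abstract}

\section{Introduction}

Mean field games (MFGs) go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. They replace a symmetric game among many weakly interacting players by a fixed point problem for a single player. This is useful when the fixed point problem has a solution and when a solution can be turned into approximate Nash equilibria of the large finite games. As long as nobody leaves the game, neither property depends on the amount of noise \cite{La15,La16}.

Campi and Fischer \cite{CF} found that absorption changes the picture. In their model, the states $\bX=(X_1,\dots,X_N)$ obey
\begin{equation}\label{EqN}
X_i(t)=\xi_i+\int_0^t\Bigl(u_i(s,\bX)+\bar b\bigl(s,X_i(s),y^N(s)\bigr)\Bigr)ds+\sigma W_i(t),\qquad t\in[0,T].
\end{equation}
A player is eliminated on first exit from a bounded open set $O\subset\R^d$, and $y^N(t)$ is the average of $w(X_j(t))$ over the players still present at time $t$. For invertible $\sigma$, Campi and Fischer prove existence of solutions of the MFG and construct approximate Nash equilibria from them. For $\sigma=0$, they give an example in which the construction fails. They leave open the intermediate cases, which arise as soon as some component of the state, an accumulated reserve for instance, receives no noise of its own.

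Degenerate noise raises three difficulties. First, a player may touch $\partial O$ without crossing it, and then the costs are discontinuous functions of the mean field. Second, the whole population may be absorbed, after which the conditional law of the survivors is undefined although it still matters to a deviating player. Third, the absorbed mass need not be a Lipschitz function of the mean field, so that the usual uniqueness argument for the McKean--Vlasov equation is unavailable.

Let $r$ be the rank of $\sigma$. Our results are the following.
\begin{itemize}
\item If $r\ge2$ and $O$ is generic, then no process with bounded adapted drift can touch $\partial O$ at its exit time without crossing it. The same holds for $r\ge1$ if $O$ is uniformly convex; see Theorem~\ref{ThExit}. The conditions involve only $O$ and the range of $\sigma$, and the threshold does not depend on $d$.

\item In these cases, the MFG has a solution for every initial law, whether or not the population dies out. If the initial law has a bounded density, then one of the solutions is the limit of $\eps_N$-Nash equilibria with $\eps_N\to0$; see Theorems~\ref{ThNash} and~\ref{ThExist}.

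\item Existence and approximation also hold for $\sigma=0$, in any smooth domain, if the initial law has a bounded density and early exit is profitable. The costs in the example of \cite{CF} are of this kind; its initial law is singular.

\item If, in the cases of the first item, the controls act within the range of $\sigma$, then every limit point of approximate Nash equilibria in full information feedback strategies is a weak solution of the MFG; see Theorem~\ref{ThLimit}.

\item The conditions are sharp. For a generic domain, the MFG has a solution for all data if and only if $r\ge2$, or $r=1$ and no line parallel to the noise touches $\partial O$ from inside; see Theorem~\ref{ThSharp}. Genericity cannot be dropped for any $r<d$.
\end{itemize}

We do not claim that every solution is a limit of approximate equilibria. We prove this for the solutions called stable below and, when the initial law has a bounded density, for at least one solution. In contrast with \cite{CF}, we take $w$ Lipschitz, $\partial O$ smooth, the initial states independent, and running costs that separate the control from the mean field. Our solutions use relaxed controls.

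The threshold comes from the fact that planar Brownian motion does not hit points. Touching without crossing can occur only at characteristic points, where all noise directions are tangent to $\partial O$. For a generic domain, we cover these points, the degenerate ones included, by finitely many manifolds of codimension two that are transversal to the noise. No control can steer the state onto such a manifold. To deal with extinction, we let a small fraction of the population play a mixture of controls with full support, in the spirit of Selten's trembles \cite{Se}. The conditional law is then defined for as long as any deviator can survive. To recover uniqueness, we use controls that depend only coarsely on the initial state, for which the initial density makes the absorbed mass Lipschitz.

\paragraph{Related literature}
The model of \cite{CF} has been extended to dependence on past absorptions \cite{CGL} and to common noise \cite{BC}. The master equation and mean field control with absorption are studied in \cite{DGR} and \cite{CJS}. These works assume ellipticity. First-order minimal-time games \cite{MS} assume instead that the players can move in every direction. For a single player, the discontinuity of exit problems is classical \cite{SV,BP}. It is usually excluded by conditions on the coefficients at the boundary \cite{BB,BR}, or by assuming continuity of the exit time \cite{KD}. Non-attainability of submanifolds by diffusions was studied by Friedman \cite{Fr}, and Lemma~\ref{LemPolar} is a version for adapted drifts. Lemma~\ref{LemTip} is an argument about square root boundaries; compare \cite{Br}. We are not aware of an earlier result in which the rank of the noise alone replaces all conditions on the drift. Convergence of closed-loop equilibria, for non-degenerate noise and without absorption, is due to Lacker \cite{La20}; see also \cite{LF,Dj}. The proof of Theorem~\ref{ThLimit} uses Lacker's idea of averaging changes of measure over the players.

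\paragraph{Structure of the paper}
Section~\ref{SecPre} lists the assumptions. Sections~\ref{SecN} and~\ref{SecMFG} describe the $N$-player games and the MFG. Section~\ref{SecExit} treats exit times. Approximate equilibria are constructed in Section~\ref{SecNash}, and solutions in Section~\ref{SecExist}. Section~\ref{SecLimit} identifies limits of equilibria, and Section~\ref{SecCounter} proves sharpness. Three technical points are deferred to the Appendix.

\section{Preliminaries and assumptions}\label{SecPre}

Fix $T>0$ and put $\mathcal X=C([0,T],\R^d)$. Spaces of measures carry the topology of weak convergence. Only the law of $\sigma W$ matters, so we take $\sigma$ to be an injective $d\times r$ matrix, $0\le r\le d$, and all Wiener processes to be $r$-dimensional. We write $E$ for the range of $\sigma$ and $\sigma^+$ for a left inverse. The initial law is a probability measure $\nu$ on $O$. The following hypotheses are always in force.
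\begin{enumerate}[(H1)]
\item The functions $w:\R^d\to\R^{d_0}$, $\bar b(t,x,y)\in\R^d$, $f_0(t,x,\gamma)$, $f_1(t,x,y)$ and $F(t,x)$ are bounded and continuous. The running cost is $f=f_0+f_1$.
\item The function $w$ is Lipschitz, and $\bar b$ is $L$-Lipschitz in $(x,y)$, uniformly in $t$.
\item The action set $\Gamma\subset\R^d$ is non-empty, compact and convex.
\item The set $O=\{\phi>0\}$ is non-empty and bounded, where $\phi$ is smooth and $\nabla\phi\ne0$ on $\{\phi=0\}$.
\end{enumerate}
Let $\Y$ be the closed convex hull of $w(\R^d)$. For a path $\mathsf x\in\mathcal X$, put
\[
\tau(\mathsf x)=T\wedge\inf\{t:\mathsf x(t)\notin O\},\qquad
\bar\tau(\mathsf x)=T\wedge\inf\{t:\mathsf x(t)\notin\bar O\}.
\]
Then $\tau\le\bar\tau$, the map $\tau$ is lower semicontinuous, and $\bar\tau$ is upper semicontinuous. Hence
\begin{equation}\label{EqSandwich}
\text{if }\mathsf x_n\to\mathsf x,\text{ all limit points of }\tau(\mathsf x_n)\text{ and of }\bar\tau(\mathsf x_n)\text{ lie in }[\tau(\mathsf x),\bar\tau(\mathsf x)].
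\end{equation}
We call $\mathsf x$ \emph{regular} if $\tau(\mathsf x)=\bar\tau(\mathsf x)$. The next three conditions are assumed only where stated.
\begin{itemize}
\item[(R)] Regularity: on any filtered probability space, every process
\begin{equation}\label{EqIto}
X(t)=X(0)+\int_0^tv(s)\,ds+\sigma W(t)
\end{equation}
with $X(0)\in O$ and $v$ bounded and progressively measurable has almost surely regular paths.
\item[(D)] Density: $\nu$ has a bounded Lebesgue density.
\item[(P)] Profitable exit: $r=0$, condition (D) holds, $F$ is of class $C^1$, and
\[
f+\partial_tF+(\gamma+\bar b)\cdot\nabla_xF>0\quad\text{on }[0,T]\times\bar O\times\Y\times\Gamma.
\]
\end{itemize}
Condition (R) will be verified in Section~\ref{SecExit}. It forces $r\ge1$, since a Lipschitz path can go to the boundary and turn back.

For a compact set $S$, let $\mathcal R_S$ be the space of relaxed $S$-valued controls, that is, of measures $\rho_t(ds)\,dt$ on $S\times[0,T]$ with $\rho_t$ a probability. It is compact, convex and metrizable, and restriction to $[0,t]$ is continuous. An $S$-valued function $\alpha$ is identified with $\delta_{\alpha(t)}\,dt$.

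\section{$N$-player games}\label{SecN}

We use the equilibrium notion of \cite{CF}. A strategy is a progressively measurable map $u:[0,T]\times\mathcal X^N\to\Gamma$. In \eqref{EqN}, the $\xi_i$ are independent with law $\nu$, the $W_i$ are independent Wiener processes, and
\[
y^N(t)=\frac{\sum_jw(X_j(t))\mathbf 1_{\{\tau_j>t\}}}{\sum_j\mathbf 1_{\{\tau_j>t\}}},\qquad\tau_j=\tau(X_j),
\]
with $y^N(t)=w(0)$ if the denominator vanishes. A strategy vector $\bu$ is \emph{admissible} if \eqref{EqN} has a weak solution that is unique in law. Player $i$ then pays
\[
J^N_i(\bu)=\E\Bigl[\int_0^{\tau_i}f\bigl(t,X_i(t),y^N(t),u_i(t,\bX)\bigr)dt+F(\tau_i,X_i(\tau_i))\Bigr].
\]
We write $\mu^N$ for the empirical measure of the stopped paths $X_i(\cdot\wedge\tau_i)$.

\begin{defn}
An admissible vector $\bu$ is an \emph{$\eps$-Nash equilibrium} if $J^N_i(\bu)\le J^N_i(\bu')+\eps$ for every $i$ and every admissible $\bu'$ that differs from $\bu$ only in its $i$-th component.
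\end{defn}

A \emph{simple strategy} consists of a grid $0=t_0<\dots<t_m=T$ and of Borel rules $\alpha_k(\xi,W(\cdot\wedge t_k))\in\Gamma$ for the action on $[t_k,t_{k+1})$. The rules may depend on the initial state $\xi$ only through a finite Borel partition of $\bar O$.

\begin{prop}\label{PropN}
\begin{enumerate}[(a)]
\item Given a simple strategy, player $i$ has a feedback strategy that produces the actions $\alpha_k(\xi_i,W_i(\cdot\wedge t_k))$, whatever the others do. Vectors of such strategies are admissible.
\item If $\Gamma\subset E$, then every strategy vector is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
Between two successive exit times, $y^N$ is a Lipschitz function of the current states. So, if the paths $\xi_i+\int_0^\cdot u_i\,ds+\sigma W_i$ are given, then \eqref{EqN} has exactly one solution, and it depends on these paths without anticipation. A player who knows $\bX$ and her own actions up to time $t_k$ recovers $W_i(\cdot\wedge t_k)$ from \eqref{EqN} by applying $\sigma^+$. Induction over $k$ gives (a). Part (b) follows from Girsanov's theorem, applied to the uncontrolled system.
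\end{proof}

\section{Mean field games}\label{SecMFG}

Let $\Omega=\bar O\times\mathcal R_\Gamma\times C([0,T],\R^r)$, with generic element $\omega=(\xi,\rho,W)$ and canonical filtration $(\G_t)$. A \emph{control} is a probability $P$ on $\Omega$ under which $\xi$ has law $\nu$ and $W$ is a $(\G_t)$-Wiener process. The set $\A$ of controls is convex and tight. It is closed, hence compact, because independence of the increments of $W$ from the past can be tested with continuous functions. Simple strategies are regarded as elements of $\A$.

An \emph{environment} is an element $q$ of $\Q=\mathcal R_\Y$. Given $q$ and $\omega$, let $X^q$ solve
\[
X^q(t)=\xi+\int_0^t\Bigl(\int\gamma\,\rho_s(d\gamma)+\int\bar b(s,X^q(s),y)\,q_s(dy)\Bigr)ds+\sigma W(t).
\]
If the game stops at time $t$, the cost is
\[
c(t,q,\omega)=\int_0^t\Bigl(\int f_0(s,X^q(s),\gamma)\rho_s(d\gamma)+\int f_1(s,X^q(s),y)q_s(dy)\Bigr)ds+F(t,X^q(t)).
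\]
By Gronwall's lemma, $(q,\omega)\mapsto X^q(\omega)$ is continuous, and hence so is $c$. Put $\tau^q=\tau(X^q)$, $\bar\tau^q=\bar\tau(X^q)$ and $C(q,\omega)=c(\tau^q,q,\omega)$. For any probability $P$ on $\Omega$, let
\[
J(P,q)=\E_P[C(q,\cdot)],\qquad V(q)=\inf_{P'\in\A}J(P',q).
\]
Let $\mu(P,q)$ be the law of $X^q(\cdot\wedge\tau^q)$ under $P$. The \emph{extinction time} $t_*(P,q)$ is the essential supremum of $\tau^q$ under $P$; it equals $T$ if the population does not die out earlier. Let $\I(P,q)$ be the non-empty convex set of all $q'\in\Q$ such that
\[
q'_t=\delta_{\E_P[w(X^q(t))\,\mid\,\tau^q>t]}\quad\text{for almost every }t<t_*(P,q).
\]
We say that $q$ is \emph{consistent} with $P$ if $q\in\I(P,q)$.

\begin{defn}\label{DefSol}
A pair $(P,q)\in\A\times\Q$ is an \emph{$\eps$-solution} of the MFG if $q$ is consistent with $P$ and $J(P,q)\le V(q)+\eps$. It is a \emph{solution} if this holds with $\eps=0$.
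\end{defn}

This is Definition~4.1 of \cite{CF} with relaxed controls in place of feedback controls. If $f_0$ is convex in $\gamma$, then $\rho$ can be replaced by its barycentre. As in \cite{CF}, nothing is prescribed after extinction, and only there can the environment be genuinely relaxed.

The $N$-player game fits into this notation. Given a solution of \eqref{EqN}, put
\[
\omega_i=(\xi_i,u_i(\cdot,\bX),W_i),\qquad\Lambda^N=\frac1N\sum_i\delta_{\omega_i},\qquad q^N_t=\delta_{y^N(t)}.
\]
The law of each $\omega_i$ belongs to $\A$, and
\begin{equation}\label{EqEmbed}
X_i=X^{q^N}(\omega_i),\quad q^N\in\I(\Lambda^N,q^N),\quad\mu^N=\mu(\Lambda^N,q^N),\quad J^N_i=\E[C(q^N,\omega_i)].
\end{equation}

Call $P$ \emph{regular} if $X^q$ is $P$-almost surely regular for every $q\in\Q$. Say that $(P_n,q_n)\to(P,q)$ \emph{with exit times} if $q_n\to q$ and the law of $(\omega,\tau^{q_n})$ under $P_n$ converges to that of $(\omega,\tau^q)$ under $P$.

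\begin{lemma}\label{LemLimit}
Let $P_n\to P$ be probabilities on $\Omega$, and let $q_n\to q$.
\begin{enumerate}[(a)]
\item If $P$ is regular, then the convergence holds with exit times.
\item If it holds with exit times, then $J(P_n,q_n)\to J(P,q)$ and $\mu(P_n,q_n)\to\mu(P,q)$. Moreover, every limit of a sequence $q'_n\in\I(P_n,q_n)$ belongs to $\I(P,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{EqSandwich} and Skorokhod's representation. The first two claims of (b) follow from the continuity of $c$ and $X^q$. If $t<t_*(P,q)$ is not one of the countably many atoms of $\tau^q$, then $P_n(\tau^{q_n}>t)\to P(\tau^q>t)>0$, and the conditional means at time $t$ converge. Dominated convergence gives the last claim.
\end{proof}

\begin{prop}\label{PropValue}
Assume {\rm(R)} or {\rm(P)}.
\begin{enumerate}[(a)]
\item If $(P_n,q_n)\to(P,q)$ in $\A\times\Q$, then $\liminf J(P_n,q_n)\ge J(P,q)$. If also $J(P_n,q_n)\to J(P,q)$, then the convergence holds with exit times.
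\item Simple strategies are regular and dense in $\A$, and $V(q)=\inf\{J(S,q):S\text{ simple}\}$.
\item The function $V$ is continuous on $\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Density is Lemma~\ref{LemDense}. Under (R), every control is regular, so (a) and (b) follow from Lemma~\ref{LemLimit}.

Under (P), the function $t\mapsto c(t,q,\omega)$ is strictly increasing on $[0,\bar\tau^q]$. By \eqref{EqSandwich},
\begin{equation}\label{EqLsc}
C\text{ is lower semicontinuous on }\Q\times\Omega\quad\text{under (P).}
\end{equation}
Suppose that the laws of $(\omega,\tau^{q_n})$ converge along a subsequence to the law of $(\omega,\vartheta)$. Then $\tau^q\le\vartheta\le\bar\tau^q$, and the costs converge to $\E[c(\vartheta,q,\omega)]\ge J(P,q)$. Equality holds only if $\vartheta=\tau^q$ almost surely. This proves (a). The rest of (b) follows from Lemmas~\ref{LemAE} and~\ref{LemGap}.

In both cases, $V$ is an infimum of continuous functions by (b), hence upper semicontinuous. It is lower semicontinuous by (a) and the compactness of $\A$.
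\end{proof}

\section{Exit times under degenerate noise}\label{SecExit}

In this section we use linear coordinates in which $\sigma W=(W,0)$. The \emph{characteristic set} is
\[
\Sigma=\{x\in\partial O:\partial_1\phi(x)=\dots=\partial_r\phi(x)=0\}.
\]
It is non-empty whenever $r<d$, since it contains the points where $x_d$ is maximal on $\bar O$.

Fix a closed ball $B$ whose interior contains $\bar O$. For $k\ge2$, put
\[
g_k=\partial_1^{k-1}\phi,\qquad Y_k=(\partial_1g_k)\,\partial_2-(\partial_2g_k)\,\partial_1 .
\]
Consider the following conditions on $\phi\in C^\infty(B)$.
\begin{enumerate}[(G1)]
\item The functions $\phi,\partial_1\phi,\dots,\partial_1^d\phi$ have no common zero.
\item For $2\le k\le d$, the functions $\phi,Y_k\phi,\dots,Y_k^d\phi$ have no common zero in $\{\partial_1^k\phi\ne0\}$.
\item Zero is a regular value of $(\phi,\partial_1\phi,\partial_1^2\phi)$.
\end{enumerate}
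We call $O$ \emph{generic} if $r\ge2$ and (G1), (G2) hold, or if $r=1$ and (G3) holds. For $r=0$, every domain is generic. The next proposition justifies the name. Note that the functions which are negative on $\partial B$ and define a domain as in (H4) form an open subset of $C^\infty(B)$.

\begin{prop}\label{PropGeneric}
Each of {\rm(G1)--(G3)} defines a dense $G_\delta$ subset of $C^\infty(B)$. For every $\phi$, the conditions hold for $\phi+p_1(x_1)+p_2(x_2)$ for Lebesgue almost all polynomials $p_1,p_2$ of degree at most $d+1$. (If $d=1$, omit $p_2$ and {\rm(G2)}.)
\end{prop}

\begin{proof}
We use the parametric transversality theorem \cite[Chapter~2]{GP} in the following form. Let $\Phi(x,p)=\Phi_0(x)+L_xp\in\R^m$ be smooth, where $x$ ranges over an open subset of $\R^d$ and each $L_x$ is linear and onto. Then, for almost every $p$, zero is a regular value of $\Phi(\cdot,p)$. If $m>d$, this means that $\Phi(\cdot,p)$ has no zero.

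The derivatives of $p_1$ of order at most $d+1$ can be prescribed at any point. Hence, for each $p_2$, (G1) and (G3) hold for almost every $p_1$. Adding $p_2$ changes neither $g_k$ nor $Y_k$. Moreover, $Y_k^l\,p_2$ equals $(\partial_1^k\phi)^l\,p_2^{(l)}$ plus a linear combination of lower derivatives of $p_2$. So $p_2\mapsto(Y_k^l\,p_2(x))_{0\le l\le d}$ is onto $\R^{d+1}$ wherever $\partial_1^k\phi(x)\ne0$. Hence, for each $p_1$, (G2) holds for almost every $p_2$. Fubini's theorem gives the second claim, and density follows.

Conditions (G1) and (G3) are open because $B$ is compact. So is (G2) when it is imposed only on $\{|\partial_1^k\phi|\ge1/n\}$. Intersecting over $n$ shows that (G2) is a $G_\delta$ condition.
\end{proof}

\begin{thrm}\label{ThExit}
Condition {\rm(R)} holds in each of the following cases.
\begin{enumerate}[(a)]
\item The rank satisfies $r\ge2$ and $O$ is generic.
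\item The rank satisfies $r\ge1$ and the Hessian of $\phi$ is negative definite on $E$ at every point of $\Sigma$. This includes all domains whose boundary has positive principal curvatures.
\end{enumerate}
\end{thrm}

For the rest of the section, $X$ is a process as in \eqref{EqIto} and $\tau=\tau(X)$.

\begin{lemma}\label{LemPolar}
Let $U\subset\R^d$ be open, and let $g:U\to\R^2$ be smooth with $Dg\,\sigma$ of rank two on $U$. Almost surely, there is no $t\in(0,T]$ with $X(t)\in U$ and $g(X(t))=0$.
\end{lemma}

\begin{proof}
Let $A=Dg\,\sigma(Dg\,\sigma)^{\mathsf T}$, and replace $g$ by $A^{-1/2}g$. The zero set is unchanged, and now $Dg\,\sigma(Dg\,\sigma)^{\mathsf T}=I+O(|g|)$ locally uniformly. Fix a closed ball $B'\subset U$. While $X$ is in $B'$, the process $Z=g(X)$ is bounded, has bounded drift, and has diffusion matrix $I+O(|Z|)$. The function $\psi(z)=-\log|z|-|z|^{1/2}$ on $\R^2\setminus\{0\}$ satisfies $\frac12\Delta\psi=-\frac18|z|^{-3/2}$. By It\^o's formula, the drift of $\psi(Z)$ is
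\[
-\tfrac18|Z|^{-3/2}+O(|Z|^{-1}),
\]
which is bounded above. The function $\psi$ is bounded below on $g(B')$ and tends to $+\infty$ at the origin. Fix a time $s$. By optional stopping, on the event $\{X(s)\in B',\,Z(s)\ne0\}$ the process $Z$ almost surely does not reach zero before $X$ leaves $B'$.

Apply this to all rational $s$ and all rational balls. Outside a null set, a zero of $g(X)$ at a time $t>0$ then forces $g(X)$ to vanish on an interval $(t-h,t]$. This is impossible, because the quadratic variation of $g(X)$ would be strictly increasing on that interval.
\end{proof}

\begin{lemma}\label{LemTip}
Let $r=1$, and let $p\in\Sigma$ satisfy $\partial_1^2\phi(p)<0$. Then $p$ has a neighbourhood $U$ such that $\mathbf P(\tau<T,\,X(\tau)\in\Sigma\cap U)=0$.
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$ and $X=(X^1,X')$. In a small open box $U$ around $p$, the equation $\partial_1\phi=0$ defines a graph $x_1=a(x')$. With $\eta(x')=\phi(a(x'),x')$ and some $c_0>0$,
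\[
\phi(x)\le\eta(x')-c_0(x_1-a(x'))^2\quad\text{on }U,\qquad\eta(x')=0\quad\text{on }\Sigma\cap U.
\]
Extend $a$ and $\eta$ to Lipschitz functions, and put $H=\eta(X')$ and $D=X^1-a(X')$. Since $X'$ carries no noise, $H$ and $D-W$ are Lipschitz in time with a deterministic constant $\ell$.

Fix a rational $s$ and an integer $k_0\ge0$. It suffices to show that the event
\[
\mathcal E=\{s<\tau<T,\ X\in U\text{ on }[s,\tau],\ X(\tau)\in\Sigma,\ H(s)>4^{-k_0}\}
\]
is null. On $\mathcal E$, we have $c_0D^2<H$ on $[s,\tau)$ and $H(\tau)=0$. For $k\ge k_0$, put
\[
T_k=\inf\{t\ge s:H(t)\le4^{-k}\},\qquad h_k=4^{-k}/(2\ell).
\]
If $H(s)>4^{-k_0}$, then $T_k+h_k\le T_{k+1}$. On $\mathcal E$, we also have $T_{k+1}<\tau$, and $H\le2\cdot4^{-k}$ on $[T_k,T_k+h_k]$. So $|D|\le2^{-k}\sqrt{2/c_0}$ on this interval. Consequently, on $\mathcal E$,
\[
|W(T_k+h_k)-W(T_k)|\le M\sqrt{h_k}\quad\text{for all }k\ge k_0,
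\]
with a deterministic $M$ independent of $k$. Given the past at time $T_k$, this inequality has probability $\mathbf P(|W(1)|\le M)<1$. Successive conditioning gives $\mathbf P(\mathcal E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThExit}]
On $\{\tau<T\}$, Taylor's formula gives
\[
\phi(X(\tau+h))=\sigma^{\mathsf T}\nabla\phi(X(\tau))\cdot\bigl(W(\tau+h)-W(\tau)\bigr)+O\bigl(h+|W(\tau+h)-W(\tau)|^2\bigr).
\]
If $X(\tau)\notin\Sigma$, the law of the iterated logarithm shows that this is negative for arbitrarily small $h>0$, so the path is regular. It remains to prove that $\mathbf P(\tau<T,\,X(\tau)\in\Sigma)=0$.

(a) Let $x\in\Sigma$. By (G1), there is a first $k\le d$ with $\partial_1^k\phi(x)\ne0$. We have $k\ge2$ and $g_k(x)=0$. By (G2), there is a first $l\le d$ with $Y_k^l\phi(x)\ne0$, and $l\ge1$. So $g=(g_k,Y_k^{l-1}\phi)$ vanishes at $x$. The vectors $\partial_1$ and $Y_k(x)$ belong to $E$, and $Y_kg_k=0$. The derivatives of $g$ along these two vectors therefore form the matrix
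\[
\begin{pmatrix}\partial_1^k\phi(x)&0\\ *&Y_k^l\phi(x)\end{pmatrix},
\]
which is invertible. Thus $Dg(x)\sigma$ has rank two. There are finitely many pairs $(k,l)$, so $\Sigma$ is covered by finitely many zero sets as in Lemma~\ref{LemPolar}. Hence $\Sigma$ is almost surely not visited.

(b) If $r\ge2$, apply Lemma~\ref{LemPolar} to $g=(\partial_1\phi,\partial_2\phi)$. If $r=1$, use Lemma~\ref{LemTip} and the compactness of $\Sigma$.
\end{proof}

\section{Approximate Nash equilibria from the mean field game}\label{SecNash}

\begin{defn}\label{DefStable}
An $\eps$-solution $(P,q)$ with extinction time $t_*$ is \emph{stable} if
\begin{enumerate}[(i)]
\item $P$ is regular;
\item every environment consistent with $P$ coincides with $q$ on $[0,t_*]$;
\item $P'(\tau^q>t_*)=0$ for every $P'\in\A$.
\end{enumerate}
\end{defn}

Condition (i) is automatic under (R). Condition (ii) is uniqueness for the McKean--Vlasov equation. Condition (iii) says that no deviator can outlive the population, and it is automatic if $t_*=T$.

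\begin{thrm}\label{ThNash}
Assume {\rm(R)} or {\rm(P)}, and let $(P,q)$ be a stable $\eps$-solution, $\eps\ge0$. Let $S_N$ be simple strategies converging to $P$, and let $\bu^N$ be the vector in which all $N$ players use $S_N$. Then $\bu^N$ is an $(\eps+\delta_N)$-Nash equilibrium with $\delta_N\to0$. Moreover, $J^N_1(\bu^N)\to J(P,q)$, and $\mu^N\to\mu(P,q)$ in probability.
\end{thrm}

\begin{proof}
The strategies $S_N$ exist by Proposition~\ref{PropValue}, and $\bu^N$ is admissible by Proposition~\ref{PropN}. By symmetry, only deviations of player one need to be considered. Let $\tilde\bu^N$ be admissible vectors that differ from $\bu^N$ at most in the first component, and use the notation of \eqref{EqEmbed} for the corresponding systems.

\step{1}
The variables $\omega_2,\dots,\omega_N$ are independent with law $S_N$. Hence $\Lambda^N\to P$ in probability. The laws of $(q^N,\omega_1)$ are tight. After passing to a subsequence and to a Skorokhod representation, we may assume that
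\[
(\Lambda^N,q^N,\omega_1)\to(P,q',\omega')\quad\text{almost surely.}
\]
The law $P'$ of $\omega'$ belongs to $\A$. By (i), \eqref{EqEmbed} and Lemma~\ref{LemLimit}, the random environment $q'$ is almost surely consistent with $P$. By (ii), it coincides with $q$ on $[0,t_*]$. Therefore
\begin{equation}\label{EqStepOne}
J(\Lambda^N,q^N)\to J(P,q')=J(P,q),\qquad\mu^N\to\mu(P,q')=\mu(P,q).
\end{equation}

\step{2}
Take $\tilde\bu^N=\bu^N$. The players are exchangeable, so $J^N_1(\bu^N)=\E[J(\Lambda^N,q^N)]$. The limits in \eqref{EqStepOne} are deterministic and do not depend on the subsequence. This proves the last two claims of the theorem.

\step{3}
Return to general $\tilde\bu^N$. We claim that
\begin{equation}\label{EqDeviator}
\liminf_NC(q^N,\omega_1)\ge C(q',\omega')\quad\text{almost surely.}
\end{equation}
Under (P), this is \eqref{EqLsc}. Under (R), note that the increments of $W_1$ are independent of the past of $(q^N,\omega_1)$, and that this property passes to the limit. So $X^{q'}(\omega')$ is of the form \eqref{EqIto} in the filtration generated by $(q',\omega')$. Its paths are regular, and \eqref{EqDeviator} follows from \eqref{EqSandwich}.

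By (iii), $\tau^q(\omega')\le t_*$ almost surely, so $C(q',\omega')=C(q,\omega')$. Fatou's lemma gives
\[
\liminf_NJ^N_1(\tilde\bu^N)\ge J(P',q)\ge V(q)\ge J(P,q)-\eps.
\]
The deviations were arbitrary. Together with Step~2, this proves the theorem.
\end{proof}

\begin{rem}
If $r=d$, then $\Sigma$ is empty, (R) holds, and every solution is stable. Indeed, $t_*=T$ by Girsanov's theorem. Suppose that two consistent flows $y,y'$ agree up to time $t_0<T$, and put $\delta(t)=\int_{t_0}^t|y-y'|\,ds$. Let $\tau,\tau'$ be the corresponding exit times. By ellipticity, the expected time to exit is at most a constant times the distance to $\partial O$. Hence, for $t$ near $t_0$,
\[
\delta(t)\le K(t-t_0)\delta(t)+K\,\E_P|\tau\wedge t-\tau'\wedge t|\le K'\bigl(t-t_0+P(t_0<\tau\wedge\tau'\le t)\bigr)\delta(t).
\]
So $\delta$ vanishes near $t_0$, which gives (ii). In our setting, this recovers the approximation result \cite[Theorem~5.1]{CF} without a continuity assumption on the optimal control.
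\end{rem}

\section{Existence of solutions}\label{SecExist}

\begin{thrm}\label{ThExist}
Assume {\rm(R)} or {\rm(P)}.
\begin{enumerate}[(a)]
\item The MFG has a solution.
\item If {\rm(D)} holds, then there is a stable $\eps$-solution for every $\eps>0$. Moreover, there are a solution $(P,q)$ and $\eps_N$-Nash equilibria $\bu^N$, with $\eps_N\to0$, such that $J^N_1(\bu^N)\to J(P,q)$ and $\mu^N\to\mu(P,q)$ in probability. In $\bu^N$, all players use the same simple strategy.
\end{enumerate}
\end{thrm}

Call a control $P$ \emph{diffuse} if $P\le\mathrm{Leb}\otimes\pi$ for some finite measure $\pi$ on $\mathcal R_\Gamma\times C([0,T],\R^r)$. Under (D), simple strategies are diffuse. To see this, take for $\pi$ a multiple of the sum, over the cells of the partition, of the laws of $(\rho,W)$ on these cells.

\begin{proof}
\step{1}
Fix $\eps\in(0,1)$. By Proposition~\ref{PropValue}, the sets $\{q:J(S,q)<V(q)+\eps\}$, with $S$ simple, form an open cover of $\Q$. Hence there are simple strategies $S_1,\dots,S_m$ such that
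\[
\min_{j\le m}J(S_j,q)\le V(q)+\eps\quad\text{for every }q\in\Q.
\]
Let $(R_k)$ be a sequence of simple strategies that is dense in $\A$. Let $R=\sum_ka_kR_k$ with $a_k>0$ and $\sum_ka_k=1$. Under (D), choose the weights to decrease so fast that $R$ is diffuse. For $\lambda$ in the simplex $\Delta\subset\R^m$, put
\[
P_\lambda=(1-\eps)\sum_{j\le m}\lambda_jS_j+\eps R.
\]
These controls are regular, and under (D) they are diffuse.

\step{2}
Let $\mathcal B(q)\subset\Delta$ be the set of weights carried by the minimizers of $j\mapsto J(S_j,q)$. Consider the correspondence
\[
(\lambda,q)\mapsto\mathcal B(q)\times\I(P_\lambda,q)
\]
on the compact convex set $\Delta\times\Q$. Its values are non-empty and convex, and its graph is closed by Lemma~\ref{LemLimit}. By the Kakutani--Fan--Glicksberg theorem \cite[Corollary~17.55]{AB}, it has a fixed point $(\lambda,q)$. Then $q$ is consistent with $P_\lambda$, and
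\[
J(P_\lambda,q)\le V(q)+(1+2\|C\|_\infty)\eps.
\]
Since $\eps$ was arbitrary, there are $\eps$-solutions for every $\eps>0$.

\step{3}
Under (D), the pair $(P_\lambda,q)$ is stable. Condition (i) was noted in Step~1, and (ii) is Proposition~\ref{PropUnique}. For (iii), the set $\{\tau^q>t_*\}$ is open in $\Omega$ and $P_\lambda$-null. So it is null for every $R_k$. By density and the portmanteau theorem, it is null for every control.

\step{4}
Let $(P_n,q_n)$ be $1/n$-solutions, stable if (D) holds. Along a subsequence they converge to some $(P,q)$. By Proposition~\ref{PropValue},
\[
V(q)\le J(P,q)\le\liminf_nJ(P_n,q_n)\le\limsup_nJ(P_n,q_n)\le\lim_nV(q_n)=V(q).
\]
So $P$ is optimal for $q$, and the convergence holds with exit times. By Lemma~\ref{LemLimit}, $q$ is consistent with $P$ and $\mu(P_n,q_n)\to\mu(P,q)$. This proves (a). For the rest of (b), apply Theorem~\ref{ThNash} to each $(P_n,q_n)$ and let $n=n(N)$ tend to infinity slowly enough.
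\end{proof}

\section{Limits of $N$-player equilibria}\label{SecLimit}

Limits of equilibria can be random even without absorption \cite{La16,La20}, so we need weak solutions. For a random pair $Z=(\Lambda,q)$ in $\mathcal P(\Omega)\times\Q$, let $Z_t$ consist of the restrictions of $\Lambda$ to $\G_t$ and of $q$ to $[0,t]$. Call a random control $\Lambda'$ \emph{adapted} to $Z$ if, for every $t$, its restriction to $\G_t$ is a measurable function of $Z_t$.

\begin{defn}
A random pair $Z=(\Lambda,q)$ in $\A\times\Q$ is a \emph{weak solution} of the MFG if $q$ is almost surely consistent with $\Lambda$, and $\E[J(\Lambda,q)]\le\E[J(\Lambda',q)]$ for every random control $\Lambda'$ adapted to $Z$.
\end{defn}

A deterministic weak solution is a solution in the sense of Definition~\ref{DefSol}.

\begin{thrm}\label{ThLimit}
Assume {\rm(R)} and $\Gamma\subset E$. Let $\bu^N$ be any $\eps_N$-Nash equilibria with $\eps_N\to0$. Then the laws of $Z^N=(\Lambda^N,q^N)$ are tight, and every limit in law $Z=(\Lambda,q)$ is a weak solution. Along the same subsequence, $\mu^N\to\mu(\Lambda,q)$ in law.
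\end{thrm}

\begin{proof}
\step{1}
The mean of $\Lambda^N$ lies in the compact set $\A$, which gives tightness. Pass to a subsequence with $Z^N\to Z$ in law. Let $s<t$, let $g$ be bounded, continuous and $\G_s$-measurable, and let $h$ be bounded and continuous with $\E[h(W(t)-W(s))]=0$. The variables $g(\omega_i)h(W_i(t)-W_i(s))$ are orthogonal, so their average tends to zero in $L^2$. Using countably many such tests, and the law of large numbers for the $\xi_i$, we obtain $\Lambda\in\A$ almost surely. By (R), $\Lambda$ is regular. Lemma~\ref{LemLimit} and \eqref{EqEmbed} now show that $q$ is consistent with $\Lambda$, that $\mu^N\to\mu(\Lambda,q)$ in law, and that
\begin{equation}\label{EqAverage}
\frac1N\sum_iJ^N_i(\bu^N)=\E[J(\Lambda^N,q^N)]\to\E[J(\Lambda,q)].
\end{equation}

\step{2}
Let $\beta=\beta(Z,\xi,W)$ be a step control whose value on $[t_k,t_{k+1})$ is a continuous function of $(Z_{t_k},\xi,W(\cdot\wedge t_k))$. Put $\Psi(Z,\xi,W)=C(q,(\xi,\beta,W))$. On the probability space of the equilibrium, define by induction over the grid
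\[
\beta_i=\beta(Z^N,\xi_i,\tilde W_i),\qquad\tilde W_i=W_i-\int_0^\cdot\sigma^+\bigl(\beta_i(s)-u^N_i(s,\bX)\bigr)ds.
\]
By \eqref{EqN}, all the $\omega_j$ are non-anticipating functionals of $\bX$. Hence so are $Z^N$ and $\beta_i$, and $\beta_i$ is a feedback strategy. Let $\zeta_i$ be the stochastic exponential of $\int\sigma^+(\beta_i-u^N_i)\cdot dW_i$. Its second moment is bounded uniformly in $i$ and $N$. Since $\Gamma\subset E$,
\[
\int_0^\cdot\beta_i\,ds+\sigma\tilde W_i=\int_0^\cdot u^N_i\,ds+\sigma W_i.
\]
So, under $\zeta_i(T)\,d\mathbf P$, the process $\bX$ solves the system in which player $i$ uses $\beta_i$ and has noise $\tilde W_i$. That deviation costs $\E[\zeta_i(T)\Psi(Z^N,\xi_i,\tilde W_i)]$. Averaging the Nash inequalities gives
\begin{equation}\label{EqNashAv}
\frac1N\sum_iJ^N_i(\bu^N)\le\eps_N+\E\int\Psi(Z^N,\cdot)\,d\Theta^N,\qquad\Theta^N=\frac1N\sum_i\zeta_i(T)\,\delta_{(\xi_i,\tilde W_i)}.
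\end{equation}

\step{3}
Let $\Theta$ be the product of $\nu$ and Wiener measure. We show that $\Theta^N\to\Theta$ in probability. Let $\psi$ be bounded and continuous, and put $\bar\psi(x)=\E[\psi(x,W)]$. By martingale representation, $\psi(\xi_i,\tilde W_i)$ is the terminal value of a bounded process $M_i=\bar\psi(\xi_i)+\int H_i\cdot d\tilde W_i$. By It\^o's product rule, $\zeta_iM_i-\bar\psi(\xi_i)$ is a stochastic integral with respect to $W_i$. These integrals are orthogonal for different $i$ and bounded in $L^2$. Hence
\[
\int\psi\,d\Theta^N-\frac1N\sum_i\bar\psi(\xi_i)\to0\quad\text{in }L^2,
\]
and the claim follows from the law of large numbers.

For each value of $Z$, condition (R) shows that $\Psi$ is continuous at $(Z,\xi,W)$ for $\Theta$-almost every $(\xi,W)$. The total masses of the $\Theta^N$ are bounded in $L^2$. So \eqref{EqAverage} and \eqref{EqNashAv} give
\[
\E[J(\Lambda,q)]\le\E\int\Psi(Z,\cdot)\,d\Theta.
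\]
By conditioning, this remains true if $\beta$ also depends on an independent random variable. Finally, let $\Lambda'$ be adapted to $Z$, and let $\omega$ have conditional law $\Lambda'$ given $Z$. By (R), the function $C$ is almost surely continuous at $(q,\omega)$. Lemma~\ref{LemStep} therefore gives $\E[J(\Lambda,q)]\le\E[J(\Lambda',q)]$.
\end{proof}

\section{Counterexamples}\label{SecCounter}

The first example borrows a mechanism from \cite[Section~7]{CF}: the boundary can be reached only with full effort, and the mean field can put it out of reach. Here it is used to rule out solutions altogether.

\begin{prop}\label{PropCounterOne}
Suppose that there are $p\in\partial O$, a unit vector $n\perp E$ and $a>0$ with the following properties.
\begin{enumerate}[(i)]
\item The point $p+s+zn$ lies in $O$ whenever $s\in E$, $|s|\le a$ and $-a\le z<0$.
\item With positive probability, $p+\sigma W$ meets $\partial O$ at a time in $[1,2)$ before $|\sigma W|$ reaches $a$.
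\end{enumerate}
Then there are Lipschitz data satisfying {\rm(H1)--(H3)} and an initial law for which the MFG has no solution.
\end{prop}

\begin{proof}
Let $s(x)$ be the orthogonal projection of $x-p$ on $E$, and let $z(x)=(x-p)\cdot n$. Put $T=2$, $v=a/5$ and
\[
\underline z(t)=-\frac v2-v\int_0^t(t'\wedge1)\,dt',\qquad\kappa(t,y)=(y-\underline z(t))^+\wedge1.
\]
Let $\nu$ be the Dirac mass at $p-\frac v2n$, and let $w$ be $z$ truncated to $[-a,a]$. With a small $c_1>0$ to be chosen, take
\begin{align*}
\Gamma&=\{\alpha vn:0\le\alpha\le1\},&\bar b&=-v\bigl((t\wedge1)+\kappa(t,y)\bigr)n,\\
f&=c_1\,\gamma\cdot n,&F&=2-(2-t)\bigl(1-|s(x)|/a\bigr)^+.
\end{align*}
Write $\kappa_t=\int\kappa(t,y)\,q_t(dy)$, and let $\alpha_t\in[0,1]$ be the mean effort. Then
\[
z(X^q(t))=\underline z(t)+v\int_0^t(\alpha_{t'}-\kappa_{t'})\,dt'\in[-a,0].
\]
This vanishes exactly when $t\ge1$, and $\alpha=1$ and $\kappa=0$ almost everywhere on $[0,t]$. Call \emph{success} the event of exiting before time $2$ at a point where $|s|<a$. The terminal cost is less than $2$ on this event and equals $2$ otherwise. By (i), success requires $z=0$ at the exit time.

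Suppose that $(P,q)$ is a solution. Assume first that success has positive probability. Then $\kappa=0$ almost everywhere on $[0,1]$, and a positive fraction of the players survive with full effort until time $1$. For $0<t<1$, these players have $z>\underline z(t)$, and all the others have $z\ge\underline z(t)$. Consistency gives $\kappa_t>0$ for almost every such $t$, a contradiction.

So success has probability zero. Zero effort costs exactly $2$, so optimality forces $\alpha=0$ until exit. The population survives until $T$, because exit now requires $|s|\ge a$. All survivors have $z\le\underline z(t)$, and hence $\kappa=0$ almost everywhere on $[0,2]$. By (ii), full effort then succeeds with positive probability. Its cost is at most $2+2c_1v-c_2$, with $c_2>0$ independent of $c_1$. For small $c_1$, this contradicts optimality.
\end{proof}

\begin{thrm}\label{ThSharp}
Let $O$ be generic. The following are equivalent.
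\begin{enumerate}[(i)]
\item Either $r\ge2$, or $r=1$ and $\partial_1^2\phi<0$ on $\Sigma$.
\item Condition {\rm(R)} holds.
\item The MFG has a solution for every horizon, every initial law and all data satisfying {\rm(H1)--(H3)}.
\end{enumerate}
\end{thrm}

\begin{proof}
Theorem~\ref{ThExit} shows that (i) implies (ii), and Theorem~\ref{ThExist} shows that (ii) implies (iii). Suppose that (i) fails. If $r=0$, then Proposition~\ref{PropCounterOne} applies at any boundary point, with $n$ the outer normal.

Let $r=1$. Then $\partial_1^2\phi\ge0$ at some point of $\Sigma$. If equality holds there, then $(\phi,\partial_1\phi,\partial_1^2\phi)$ is an open map near that point by (G3). In either case, there is $p\in\Sigma$ with $\partial_1^2\phi(p)>0$, so the line $p+E$ touches $\partial O$ from inside. With $n$ the outer normal at $p$, hypothesis (i) of Proposition~\ref{PropCounterOne} holds for small $a$. Hypothesis (ii) holds because, with positive probability, a one-dimensional Brownian motion has a zero in $[1,2)$ before it leaves a given interval around the origin. So (iii) fails.
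\end{proof}

\begin{rem}
Proposition~\ref{PropCounterOne} also applies, for every $r<d$, when $\partial O$ contains a piece of a hyperplane parallel to $E$. So genericity cannot be dropped from Theorem~\ref{ThSharp}.
\end{rem}

For $r=0$, the terminal cost in Proposition~\ref{PropCounterOne} is $F=t$, and early exit is profitable. So the density assumption cannot be removed from (P). Neither can the inequality, as the next example shows.

\begin{prop}
Let $r=0$. For every domain as in {\rm(H4)}, there are data satisfying {\rm(H1)--(H3)} and {\rm(D)} for which the MFG has no solution.
\end{prop}

\begin{proof}
Let $n$ be the outer normal at a boundary point. Near this point, $O=\{z<0\}$, where $z(x)$ is the height of $x$ above $\partial O$ in the direction $n$. We work in a thin cylinder of direction $n$ in which $|z|\le5v$, with $v>0$ small. Let $\nu$ be uniform on the part of the cylinder where $-v/4\le z\le-v/8$. Let $w$ be bounded, Lipschitz and equal to $z$ on the cylinder. Choose a Lipschitz function $\chi$ with values in $[0,1]$ that is positive exactly on $(2,3)$. Take $T=4$, take $\Gamma$ and $f$ as in Proposition~\ref{PropCounterOne} with $0<4c_1v<1$, and put
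\begin{gather*}
\kappa(t,y)=\chi(t)\bigl((-v-y)^+\wedge\tfrac12\bigr),\qquad\bar b=v\bigl(\kappa(t,y)-(t\wedge1)\bigr)n,\\
F(t,x)=1\wedge\operatorname{dist}(t,[2,3]).
\end{gather*}
Then $\dot z=v(\alpha_t-(t\wedge1)+\kappa_t)$, and $z$ cannot increase on $[1,2]$ or on $[3,4]$. The terminal cost is $0$ for an exit in $(2,3]$ and $1$ in all other possible cases.

Suppose that $(P,q)$ is a solution. If $\kappa_t=0$ almost everywhere, then exit in $(2,3]$ is impossible, so nobody makes any effort. Everybody survives, with $z<-v$ after time $2$. Consistency gives $\kappa_t>0$ almost everywhere on $(2,3)$, a contradiction.

Hence $t_1=\inf\{t:\int_0^t\kappa_{t'}\,dt'>0\}$ lies in $[2,3)$. Any player can come arbitrarily close to the boundary at time $1$, keep full effort, and exit in $(2,3]$ at a total cost less than $1$. By optimality, almost every player exits in $(2,3]$, necessarily after $t_1$. So $t_*>t_1$. Since $\int\kappa_t\,dt\le\frac12$, such a player has $z\ge-v/2$ from time $1$ until exit. Consistency gives $\kappa_t=0$ for almost every $t\in(t_1,t_*)$, contrary to the definition of $t_1$.
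\end{proof}

\appendix
\section*{Appendix}

\section{Approximation of controls}

The results of this section are variants of the chattering lemma \cite{EKNJ,KD}.

\begin{lemma}\label{LemStep}
Let $\Lambda'$ be a random control adapted to $Z$, and let $\omega$ have conditional law $\Lambda'$ given $Z$. Then the law of $(Z,\omega)$ is a limit of laws of variables $(Z,(\xi,\beta,W))$ of the following form. The variables $Z,\xi,W$ and a uniform variable $U$ are independent. The process $\beta$ is a step control, equal to a constant on the first interval and to a continuous function of $(Z_{t_k},\xi,W(\cdot\wedge t_k),U)$ on $[t_k,t_{k+1})$.
\end{lemma}

\begin{proof}
Since $\Lambda'\in\A$, the pair $(\xi,W)$ is independent of $Z$. Partition $\Gamma$ into finitely many cells of diameter at most $h$, with a marked point in each. Partition $[0,T]$ into equal periods of length at most $h$. In the first period, play a fixed action. In each later period, play the marked points in turn, each for the time that $\rho$ gave to its cell in the preceding period. Round these durations to a much finer grid $(t_k)$. As $h\to0$, the resulting step controls converge to $\rho$ for every $\omega$.

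The action $A_k$ on $[t_k,t_{k+1})$ is $\G_{t_k}$-measurable. Under $\Lambda'$, the increments of $W$ after $t_k$ are independent of $\G_{t_k}$, and $\Lambda'$ is adapted to $Z$. So the conditional law of $A_k$ given $(Z,\xi,W,A_0,\dots,A_{k-1})$ depends only on $(Z_{t_k},\xi,W(\cdot\wedge t_k),A_0,\dots,A_{k-1})$. We can therefore realize the $A_k$ successively as Borel functions of these variables and of independent uniform variables, all coded in a single $U$. Since $\Gamma$ is convex and compact, these functions can be approximated in probability by continuous $\Gamma$-valued functions.
\end{proof}

\begin{lemma}\label{LemDense}
If $r\ge1$ or {\rm(D)} holds, then the simple strategies are dense in $\A$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemStep} with constant $Z$. Let $\eta$ be the first coordinate of $W(t_1)$ if $r\ge1$, and the first coordinate of $\xi$ otherwise. Let $U_n$ be the fractional part of $n\eta$. Since $\eta$ has a density, the Riemann--Lebesgue lemma gives $(\xi,W,U_n)\to(\xi,W,U)$ in law. The variable $U$ is not used before $t_1$, so it may be replaced by $U_n$. Finally, a Borel function of $(\xi,W(\cdot\wedge t_k))$ can be approximated in probability by functions that depend on $\xi$ only through a finite partition.
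\end{proof}

\section{Regularity results}

For fixed $(q,\rho,W)$, let $X_t(x)$ be the state at time $t$ when $\xi=x$. The map $X_t$ is a homeomorphism of $\R^d$, and both it and its inverse are $e^{LT}$-Lipschitz. The exterior of $\bar O$ has Lebesgue density $1/2$ at every boundary point. Hence
\begin{equation}\label{EqDensity}
\text{if }X_t(x)\in\partial O,\text{ then }\{x':X_t(x')\notin\bar O\}\text{ has positive lower density at }x.
\end{equation}

\begin{lemma}\label{LemAE}
Diffuse controls are regular, for every $\sigma$.
\end{lemma}

\begin{proof}
Fix $(q,\rho,W)$ and put $G_t(x)=\min_{s\le t}\phi(X_s(x))$. If the path from $x$ is not regular, then $G_t(x)=0$ for some rational $t$. By \eqref{EqDensity}, the set $\{G_t<0\}$ has positive lower density at every point of $\{G_t=0\}$. So $\{G_t=0\}$ has no density point, and it is Lebesgue null.
\end{proof}

The next lemma compares exit from $O$ with exit from $\bar O$, as in \cite{BP}, but for almost every initial state.

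\begin{lemma}\label{LemGap}
Under {\rm(P)}, $V(q)=\inf\{J(S,q):S\text{ simple}\}$ for every $q\in\Q$.
\end{lemma}

\begin{proof}
Fix $q$, write $\omega=(x,\rho)$, and put $\bar C(x,\rho)=c(\bar\tau^q,q,\omega)$. Since $c$ increases on $[0,\bar\tau^q]$, we have $C\le\bar C$, and $\bar C$ is upper semicontinuous by \eqref{EqSandwich}. Let $(\rho_k)$ be a sequence of step controls that is dense in $\mathcal R_\Gamma$. Then
\[
\bar v(x):=\inf_\rho\bar C(x,\rho)=\inf_k\bar C(x,\rho_k).
\]
Choosing for each $x$ the best of $\rho_1,\dots,\rho_n$ defines a simple strategy. Letting $n\to\infty$, we obtain $\inf_SJ(S,q)\le\int\bar v\,d\nu$.

It remains to show that, for almost every $x\in O$, we have $\bar v(x)\le C(q,(x,\rho))$ for all $\rho$. Almost every $x$ is a point of approximate continuity of $\bar v$. Fix such an $x$ and any $\rho$, and put $t=\tau^q(x,\rho)$. If $t=T$, then $C=\bar C$ at $(x,\rho)$, and we are done. Otherwise, \eqref{EqDensity} provides points $x_n\to x$ with $\bar v(x_n)\to\bar v(x)$ and $X_t(x_n)\notin\bar O$. Then $\bar\tau^q(x_n,\rho)\le t$, so $\bar\tau^q(x_n,\rho)\to t$ by \eqref{EqSandwich}. Hence
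\[
\bar v(x)\le\lim_n\bar C(x_n,\rho)=C(q,(x,\rho)).\qedhere
\]
\end{proof}

\section{Uniqueness of McKean--Vlasov solutions}

\begin{prop}\label{PropUnique}
Let $\sigma$ be arbitrary and let $P$ be a diffuse control. If $q$ and $q'$ are consistent with $P$, then they coincide on $[0,t_*(P,q)]$.
\end{prop}

\begin{proof}
Let $t_0$ be the largest time up to which $q$ and $q'$ coincide, and suppose that $t_0<t_*(P,q)$. Survival probabilities are right-continuous in time. So both are bounded away from zero on some interval $[t_0,t_0+h]$, and we may assume $e^{Lh}\le5/4$. On this interval, $q$ and $q'$ are the flows $y$ and $y'$ of conditional means. By Gronwall's lemma,
\[
\sup_{s\le t}|X^q(s)-X^{q'}(s)|\le\delta(t):=Le^{Lh}\int_{t_0}^t|y(s)-y'(s)|\,ds.
\]
Below, $K$ denotes constants that do not depend on $t\in[t_0,t_0+h]$. Since $w$ is bounded and Lipschitz,
\begin{equation}\label{EqMeans}
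|y(t)-y'(t)|\le K\Bigl(\delta(t)+P(\tau^{q'}\le t<\tau^q)+P(\tau^q\le t<\tau^{q'})\Bigr).
\end{equation}

\step{1}
Fix $(\rho,W)$ and $t$. Let $\Phi_s$ be the flow from time $t_0$ to time $s$ in the environment $q$. By the choice of $h$, the map $\Phi_s-\mathrm{id}$ is $\frac14$-Lipschitz. Let $\varrho$ be the signed distance to $\partial O$, positive in $O$, and put $G(x)=\min_{t_0\le s\le t}\varrho(\Phi_s(x))$. We claim that
\begin{equation}\label{EqLayer}
\mathrm{Leb}\{x\in O:0<G(x)\le\delta\}\le K\delta\quad\text{for all }\delta\ge0,
\end{equation}
with $K$ depending only on $O$. It suffices to treat small $\delta$.

Cover a neighbourhood of $\partial O$ by finitely many closed balls $B_j$ of radius $\lambda_0$. Choose them, together with unit vectors $e_j$, so that $e_j\cdot\nabla\varrho\ge\frac34$ on the concentric balls of radius $2\lambda_0$. The set in \eqref{EqLayer} is covered by the sets
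\[
H_j=\{x\in O:G(x)>0,\text{ and }\Phi_s(x)\in B_j\cap\{\varrho\le\delta\}\text{ for some }s\in[t_0,t]\}.
\]
For $x\in H_j$, with such an $s$, and for $2\delta\le\lambda\le\lambda_0$,
\[
G(x-\lambda e_j)\le\varrho(\Phi_s(x)-\lambda e_j)+\tfrac14\lambda\le\delta-\tfrac12\lambda\le0.
\]
So $H_j$ meets each segment of direction $e_j$ and length $\lambda_0$ in a set of diameter at most $2\delta$. Fubini's theorem gives \eqref{EqLayer}.

\step{2}
If $\tau^{q'}\le t<\tau^q$, then $\tau^{q'}>t_0$, and therefore $0<G(X^q(t_0))\le\delta(t)$. For fixed $(\rho,W)$, the map $\xi\mapsto X^q(t_0)$ has an $e^{LT}$-Lipschitz inverse. Since $P$ is diffuse, \eqref{EqLayer} yields $P(\tau^{q'}\le t<\tau^q)\le K\delta(t)$. The same bound holds with $q$ and $q'$ exchanged. By \eqref{EqMeans},
\[
|y(t)-y'(t)|\le K\int_{t_0}^t|y(s)-y'(s)|\,ds.
\]
Hence $y=y'$ on $[t_0,t_0+h]$, which contradicts the choice of $t_0$.
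\end{proof}

\end{document}
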